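\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strict Stability and Strict Minimality in Arbitrary Codimension:
A Quantitative Characterization of Singular Plateau Solutions}
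\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M\subset\R^N$ be a compact minimal submanifold with smooth boundary
and regularity scale $\rho$. We allow any codimension and nonisolated
singularities, subject to a dimension bound that holds for area-minimizing
hypersurfaces. We prove that the inequality
\[
 \M(T)-\M(M)\geq c\inf_{\partial B=T-M}
 \int\frac{\dist(x,M)}{\rho(x)^2}\,d\|B\|
\]
holds for all integral currents $T$ with $\partial T=\partial M$ if and only
if $M$ is the unique minimizer, its first Jacobi eigenvalue is positive, and
every blow-up of $M$ satisfies the same type of inequality. When the
blow-ups are cones, the last condition holds exactly when their
cross-sections are strictly stable and strictly minimizing. This extends
the theorem of De Philippis and Maggi from smooth to singular Plateau
solutions, and the theorem of Niu from regular hypercones to cones of any
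codimension with possibly singular links. In the same generality we obtain
the Hardt--Simon theorem that these two conditions force a minimal
submanifold to minimize area near a singular point. Complex cones show
that uniqueness and a positive eigenvalue alone do not imply even the
unweighted quadratic inequality. The proofs use a localization formula for
the area deficit in place of a foliation.
\end{abstract}

\begingroup
\footnotesize
\tableofcontents
\endgroup

\section{Introduction}

A quantitative inequality for the Plateau problem bounds the distance from
a competitor to a minimizer by the excess of area. For smooth solutions one
knows when such a bound holds. De Philippis and Maggi \cite{DPM} proved that
a smooth, uniquely minimizing hypersurface satisfies a quadratic inequality
if and only if its first Jacobi eigenvalue is positive. Inauen and Marchese
\cite{IM}, building on White \cite{White}, proved a local quadratic
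inequality for smooth strictly stable submanifolds of any codimension.

For singular solutions, work has concentrated on hypercones. The Lawson
cones were treated in \cite{DPM,Liu}, and further algebraic cones by Cui
\cite{Cui}. Niu proved the quadratic inequality for regular minimizing
hypercones \cite{Niu1} and then for all minimizing hypercones \cite{Niu2}.
He also showed \cite[Theorem~3]{Niu1} that a regular hypercone $\C$
satisfies a stronger inequality, with weight $\dist(x,\C)/|x|^2$, exactly
when it is strictly stable \cite{CHS} and strictly minimizing \cite{HS}.
Both papers raise the problem of extending the theorem of \cite{DPM} to
singular Plateau solutions. Their proofs rest on the foliations of Hardt and
Simon \cite{HS} and Wang \cite{Wang}, which require a cone of codimension
one.

We solve this problem for the weighted inequality, in every codimension.
Let $M$ be a locally integral $n$-current in $\R^N$, $n\geq2$, and let
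$\rho:\R^N\to[0,\infty)$ be $1$-Lipschitz. Put
\[
 Z=\{\rho=0\},\qquad U=\{\rho>0\},\qquad d_M=\dist(\cdot,\spt M).
\]

\begin{definition}\label{def:adm}
The pair $(M,\rho)$ is \emph{admissible} if there are constants $\kappa>0$,
$a\in[0,n-1)$ and $C_0,C_1,\dots$ with the following properties.
\begin{enumerate}[({A}1)]
\item We have $d_M\leq\rho$. In $U$, the current $M$ is a smooth oriented
embedded minimal submanifold with multiplicity one. The nearest point
projection $\pi$ onto it is smooth in $\{d_M<3\kappa\rho\}$, and there
$|D^k\pi|\leq C_k\rho^{1-k}$ for $k\geq1$.
\item For $0<s\leq r$ and $x\in\R^N$, the set $\{\rho\leq s\}\cap B_r(x)$
can be covered by $C_0(r/s)^a$ balls of radius $s$.
\end{enumerate}
We require either that $\partial M=0$, or that $M$ is compact and smooth up
to a smooth boundary contained in $U$. In the second case $\pi$ is the
projection onto a fixed smooth extension of $M$ across its boundary.
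\end{definition}

Every compact multiplicity-one area-minimizing hypersurface that is smooth
near its boundary is admissible, whatever its singular set. One takes
$\rho(x)=\inf_{y\in\spt M}(|x-y|+r_M(y))$, where $r_M$ is the regularity
scale, truncated at a small constant. Then (A2) is the estimate of Cheeger
and Naber \cite{CN}, with $a=\max\{n-7,0\}+\frac12$. A regular minimal cone
of any codimension is admissible with $\rho=|x|$.

A \emph{competitor} is a current $T$ such that $T-M$ is a compactly
supported integral cycle. We say that $T$ is \emph{supported in} a set if
$T-M$ is. Its deficit and weighted distance are
\[
 D(T)=(\|T\|-\|M\|)(\R^N),\qquad
 \cW(T)=\inf_{\partial B=T-M}\int_U\frac{d_M}{\rho^2}\,d\|B\|,
\]
where $B$ ranges over compactly supported integral $(n+1)$-currents. If
$M=\partial E$ and $T=\partial F$ are hypersurfaces, then
$\cW(T)=\int_{F\triangle E}d_M\rho^{-2}$. We say that $(M,\rho)$
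\emph{satisfies} \eqref{Q} if, for some $c>0$,
\begin{equation}\label{Q}\tag{Q}
 D(T)\geq c\,\cW(T)\qquad\text{for every competitor }T.
\end{equation}

For a smooth normal field $u$ with compact support in
$(M\cap U)\setminus\partial M$, let
\[
 Q_M(u)=\int_M|\nabla^\perp u|^2-|\langle A_M,u\rangle|^2,\qquad
 \lambda_1(M)=\inf_u\frac{Q_M(u)}{\int_M|u|^2}.
\]
An admissible pair $(\C,\rho)$ is a \emph{cone} if $\C$ is invariant under
dilations and $\rho$ is $1$-homogeneous.

\begin{definition}\label{def:strict}
A cone is \emph{strictly stable} if $Q_\C(u)\geq c\int_\C|u|^2|x|^{-2}$ for
some $c>0$ and all $u$. It is \emph{strictly minimizing} if it is area
minimizing and every sequence of competitors with $D(T_j)\to0$ converges
weakly to $\C$.
\end{definition}

The supports of the $T_j$ need not stay bounded. For hypercones this is
equivalent to the definition of Hardt and Simon (Lemma~\ref{lem:HS}).

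A \emph{blow-up} of $(M,\rho)$ is a limit of pairs
\begin{equation}\label{eq:blow}
 \Bigl(\frac{M-x_j}{r_j},\ \frac{\rho(x_j+r_j\,\cdot)}{r_j}\Bigr),
 \qquad 0<r_j=\rho(x_j)\to0.
\end{equation}
It is a blow-up \emph{at} $p$ if $x_j\to p$. We say that $M$ has
\emph{conical singularities} if every blow-up is a translate of a cone.
Each blow-up is then congruent to $\C_0\times\R^k$, with $\rho$ independent
of the second factor and $k$ maximal. We call $\C_0$ a \emph{model cone} of
$M$. For example, let $\rho$ be the distance to the singular set. Then $M$
has conical singularities if each singular point has a regular tangent cone
of multiplicity one, or has a neighborhood in which $M$ is a diffeomorphic
image of a regular cone of dimension at least two times $\R^k$. The
definition also allows model cones with singular links.

\begin{theorem}\label{thm:cone}
Let $(\C,\rho)$ be a cone with conical singularities, of any codimension.
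The following statements are equivalent.
\begin{enumerate}[(a)]
\item Every model cone of $\C$ is strictly stable and strictly minimizing.
\item The pair $(\C,\rho)$ satisfies \eqref{Q}.
\end{enumerate}
In particular, a regular minimal cone satisfies \eqref{Q} with $\rho=|x|$
if and only if it is strictly stable and strictly minimizing.
\end{theorem}

For regular hypercones this is \cite[Theorem~3]{Niu1}. The next theorem
does not assume that $M$ is minimizing, or even stable.

\begin{theorem}\label{thm:local}
Let $p\in Z$. Suppose that $\rho$ satisfies {\rm(A2)}, and that near $p$
the current $M$ has no boundary and satisfies {\rm(A1)}. If every blow-up
at $p$ satisfies \eqref{Q}, then there are $r,c>0$ such that
$D(T)\geq c\,\cW(T)$ for all competitors supported in $B_r(p)$. In
particular, $M$ is area minimizing in $B_r(p)$.

The hypothesis holds if the blow-ups at $p$ are translates of cones whose
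model cones are strictly stable and strictly minimizing.
\end{theorem}

For hypersurfaces with isolated singularities, local minimality is due to
Hardt and Simon \cite[Section~4]{HS}; see \cite{MSN} for constant mean
curvature. Lawlor \cite{Lawlor} obtained results in higher codimension under
his curvature criterion, and Smale \cite{Smale} constructed minimizing
hypersurfaces with singular sets of positive dimension.

Our main result is the global characterization.

\begin{theorem}\label{thm:main}
Let $(M,\rho)$ be a compact admissible pair. The following statements are
equivalent.
\begin{enumerate}[(a)]
\item The current $M$ is the unique mass minimizer with its boundary,
$\lambda_1(M)>0$, and every blow-up of $M$ satisfies \eqref{Q}.
\item The pair $(M,\rho)$ satisfies \eqref{Q}.
\end{enumerate}
If $M$ has conical singularities, the last condition in {\rm(a)} holds if
and only if every model cone is strictly stable and strictly minimizing.
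\end{theorem}

In (a), the constants of the different blow-ups are not assumed to be
uniform.

The main tool is Proposition~\ref{prop:loc}. It splits an arbitrary
competitor into competitors that each live on a bounded range of scales
away from $Z$, at a cost that is a small fraction of the weighted distance.
It is a nonlinear counterpart of the IMS localization formula for
Schr\"odinger operators \cite{CFKS}. The errors are measured by an
approximate calibration, as in the relative energy method of
\cite{JS,FHLS}. The nested use of localization in
Proposition~\ref{prop:near} is modeled on the argument of Lindner and Seidel
\cite{LS} for limit operators. Small pieces are treated by the penalization
method of \cite{White,CL,IM}.

\subsection*{The unweighted quadratic inequality}

Let $\cF(T)$ be the least mass of an integral current with boundary $T-M$.

\begin{corollary}\label{cor:quad}
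Under the equivalent conditions of Theorem~\ref{thm:main}, there is $c>0$
such that every competitor satisfies
\[
 D(T)\geq c\min\{\cF(T)^2,\ \cF(T)^{n/(n+1)}\}.
\]
\end{corollary}

\begin{proof}
Write $D=D(T)$. By Lemma~\ref{lem:comp} below and the Cauchy--Schwarz
inequality, $T-M=A+\partial B$ with $\M(A)\leq CD$ and
$\M(B)\leq C(\M(T)D)^{1/2}$. Since $\M(T)=\M(M)+D$, the isoperimetric
inequality for $A$ gives $\cF(T)\leq C(D^{1/2}+D^{(n+1)/n})$.
\end{proof}

Niu \cite{Niu2} suggests that, for hypersurfaces, uniqueness and strict
stability should suffice for a quadratic inequality. Corollary~\ref{cor:quad}
confirms this when the singularities are conical and the model cones are
strictly stable and strictly minimizing. We do not decide the general case,
nor whether every singular minimizing hypercone has these two properties.
In higher codimension some hypothesis on the blow-ups is unavoidable.

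\begin{proposition}
Let $n=2k$, $q\geq2$, $f=z_1^q+\dots+z_{k+1}^q$ and
$\C=\{f=0\}\subset\mathbb C^{k+1}$. Then $M=\C\res B_1$ is the unique
minimizer with its boundary and $\lambda_1(M)>0$. If $p<2q/(n+1)$, there are
competitors with $\cF(T)\to0$ and $D(T)/\cF(T)^p\to0$. In particular, the
quadratic inequality fails for $q>n+1$.
\end{proposition}

\begin{proof}
A second minimizer, extended by $\C$, is a cycle calibrated by the K\"ahler
calibration $\varphi$. It is therefore a holomorphic chain \cite{King}. It
agrees with $\C$ outside a compact set, so it equals $\C$. Since $\C$ is
stable, separation of variables gives
$Q_\C(u)\geq\int_\C r^{2-n}|\partial_r(r^{(n-2)/2}u)|^2$, and hence
$\lambda_1(M)>0$, as in \cite[Section~2]{Niu1}.

In the annulus $\frac14<|z|<1$, the variety $\{f=\eps\}$ is a normal graph
over $\C$ with $C^1$ norm $O(\eps)$. Cutting off this graph in the annulus
gives a competitor $T_\eps$ with $\cF(T_\eps)\to0$. Since $\varphi$ attains
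its maximum on the tangent planes of $\C$,
\[
 D(T_\eps)=\int(1-\varphi(\vec T_\eps))\,d\|T_\eps\|\leq C\eps^2 .
\]
On the other hand, $T_\eps$ misses the ball of radius $\eps^{1/q}$. Testing
with a rescaled form supported in that ball gives
$\cF(T_\eps)\geq c\,\eps^{(n+1)/q}$.
\end{proof}

\section{Notation and Preliminaries}

We refer to \cite{Simon} for the theory of currents. Unless another
dependence is indicated, the constants $c$ and $C$ depend only on $n$, $N$
and the constants in Definition~\ref{def:adm}. On $U$ we set
\[
 \ell=d_M/\rho\leq1,\qquad w=\ell/\rho,\qquad\text{so that}\qquad
 |\nabla\ell|\leq2/\rho.
\]
We decrease $\kappa$ so that $\kappa\leq\frac1{100}$ and
$|\langle A_M,x-\pi(x)\rangle|\leq\frac12$ in $\{\ell<3\kappa\}$.

By (A2), $\cH^n(Z)=0$, so no rectifiable $n$-current charges $Z$. Summing
(A1) and (A2) over dyadic scales gives
$\|M\|(\{\rho\leq s\}\cap B_r(x))\leq Cr^as^{n-a}$. Every sequence
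\eqref{eq:blow} therefore has a subsequence that converges to an admissible
pair without boundary. The functions converge locally uniformly, and the
currents converge smoothly where the limit function is positive. By a
diagonal argument, the family of blow-ups, or of blow-ups at $p$, is closed
under limits and under rescaling as in \eqref{eq:blow} about any point where
$\rho>0$.

Two points $x,y\in U$ are \emph{$K$-close} if
$|x-y|\leq K\min\{\rho(x),\rho(y)\}$. Then $\rho(x)\leq(K+1)\rho(y)$. This
relation is transitive up to a change of $K$. A subset of $U$ is
\emph{$K$-bounded} if any two of its points are $K$-close.

\subsection*{A local form of the weighted distance}

For a competitor $T$ define the measures
\begin{align*}
 \nu_T&=\ell^2\|T\|+\bigl\|\pi_\#(T\res\{\ell<\kappa\})-M\bigr\|,\\
 e_T&=\bigl(\ell^2+\mathbf 1_{\{\ell<3\kappa\}}|\vec T-\xi\circ\pi|^2\bigr)\|T\|,
\end{align*}
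where $\xi$ is the orienting $n$-vector of $M$. Put $\cN(T)=\nu_T(\R^N)$.
The first term of $\nu_T$ measures height, and the second measures the
failure of $T$ to cover $M$ exactly once. Clearly $\cN(T)\leq C\M(T-M)$.
Each point of $U\cap\spt\nu_T$ is $1$-close to a point of $\spt(T-M)$.

The following lemma is proved in Section~\ref{sec:comp}.

\begin{lemma}\label{lem:comp}
Let $(M,\rho)$ be admissible and let $T,T_j$ be competitors.
\begin{enumerate}[(i)]
\item We can write $T-M=A+\partial B$ with integral currents supported in
the union of the balls $\overline B_{\rho(x)/10}(x)$, $x\in\spt(T-M)$, so
that
\[
 \M(A)+\int w\,d\|B\|\leq C\cN(T),\qquad
 \M(B)\leq C\int_{\{\ell<2\kappa\}}d_M\,d\|T\|.
\]
\item We have $\cW(T)\leq C\cN(T)$ and
$c\,(\cN(T)+e_T(U))\leq D(T)+C\cW(T)$.
\item If the $T_j$ have locally bounded masses and $\cN(T_j)\to0$, then
$T_j\to M$ weakly. If $T_j\to M$ and $\|T_j\|\to\|M\|$ weakly, then
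$\nu_{T_j}(G)\to0$ for every compact $G\subset\R^N$.
\end{enumerate}
\end{lemma}

It follows that $D\geq-C\cN$, and that $\cN(T)=0$ only for $T=M$. Moreover,
\eqref{Q} is equivalent, competitor by competitor and up to the constant, to
\begin{equation}\label{Qp}\tag{Q$'$}
 D(T)\geq c\,\cN(T).
\end{equation}
There is also a constant $\tau_0\in(0,\frac12]$ such that
\begin{equation}\label{eq:tau0}
 D(T)\leq\tau_0\cN(T)\quad\Longrightarrow\quad\cN(T)\leq C\cW(T).
\end{equation}
Applying \eqref{Qp} to the graph of $tu$ and letting $t\to0$, we obtain the
Hardy inequality
\begin{equation}\label{eq:hardy}
 Q_M(u)\geq2c\int_M\frac{|u|^2}{\rho^2}.
\end{equation}

\subsection*{Products}

Give $M_0\times\R^k$ the function $\rho(x,y)=\rho_0(x)$. This raises both
$n$ and the exponent in (A2) by $k$. Conversely, counting separated points
shows that a model cone is admissible, with exponent $a-k$.

\begin{lemma}\label{lem:prod}
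An admissible pair $(M_0,\rho_0)$ without boundary satisfies \eqref{Q} if
and only if $M=M_0\times\R^k$ does.
\end{lemma}

\begin{proof}
Let $T$ be a competitor for $M$, and let $J\leq1$ be the Jacobian on $T$ of
the projection to $\R^k$. Almost every slice $T_y$ is a competitor for
$M_0$. Slicing commutes with $\pi_\#$, so the coarea formula gives
\[
 D(T)=\int D(T_y)\,dy+\int(1-J)\,d\|T\|,\quad
 \cN(T)\leq\int\cN(T_y)\,dy+\int(1-J)\,d\|T\|.
\]
Thus \eqref{Qp} passes from $M_0$ to $M$. Conversely, let
$T_0=M_0+\partial B_0$ and $T=M+\partial(B_0\times[0,L]^k)$, suitably
oriented. Then $D(T)=L^kD(T_0)+O(L^{k-1})$ and $\cN(T)\geq L^k\cN(T_0)$.
Let $L\to\infty$.
\end{proof}

\subsection*{Strict minimality}

Let $\C$ be an area-minimizing cone, $T$ a competitor, and
$h(r)=\|T\|(B_r)$. Replacing $T$ in $B_r$ by the cone over its slice shows
that $h(r)\leq\frac rnh'(r)+D(T)$ for almost every $r$. So
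$r^{-n}(h(r)-D(T))$ is nondecreasing. It equals $\|\C\|(B_1)$ for large
$r$, and therefore
\begin{equation}\label{eq:mass}
 \|T\|(B_r)\leq\|\C\|(B_r)+D(T)\qquad\text{for all }r>0.
\end{equation}

\begin{lemma}\label{lem:strict}
Let $(\C,\rho)$ be strictly minimizing. For each $\eta>0$ there is
$C_\eta$, depending also on $\C$, such that
$\nu_T(\overline B_r)\geq\eta r^n$ implies
$\nu_T(\overline B_r)\leq C_\eta D(T)$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. If $D(T_j)\to0$, then $T_j\to\C$, and
\eqref{eq:mass} gives $\|T_j\|\to\|\C\|$. Hence
$\nu_{T_j}(\overline B_1)\to0$ by Lemma~\ref{lem:comp}(iii). So the
hypothesis bounds $D(T)$ from below. Finally,
$\nu_T(\overline B_1)\leq C(1+D(T))$ by \eqref{eq:mass}.
\end{proof}

After scaling, the condition of Hardt and Simon \cite[Section~3]{HS} says
that $D(T)\geq\Theta>0$ for every competitor with $\spt T\cap B_1=\emptyset$.

\begin{lemma}\label{lem:HS}
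An area-minimizing hypercone $\C=\partial E$, regular or not, is strictly
minimizing if and only if it satisfies the condition of Hardt and Simon.
\end{lemma}

\begin{proof}
Definition~\ref{def:strict} clearly implies their condition. Conversely,
assume it and let $D(T_j)\to0$. Then $T_j$ is the boundary of an
integer-valued function $v_j$ that equals $\mathbf 1_E$ outside a compact
set. Put $F_j=\{v_j\geq1\}$. The coarea formula and the isoperimetric
inequality give $D(\partial F_j)\to0$ and
$\|v_j-\mathbf 1_{F_j}\|_{L^1}\to0$. By submodularity of the perimeter, the
deficits of $F_j\cup E$ and $F_j\cap E$ also tend to zero.

By \eqref{eq:mass}, a subsequence of $F_j\cup E$ converges to a perimeter
minimizer $F\supset E$ with $\|\partial F\|(B_r)\leq\|\C\|(B_r)$ for all
$r$. Suppose that $0\notin\spt\partial F$. Then $F$ contains a ball
$B_{2\eps}$. Adding to $F_j\cup E$ a suitable ball of radius between $\eps$
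and $2\eps$ gives competitors that avoid $B_\eps$ and have deficits tending
to zero. This is a contradiction, so $0\in\spt\partial F$.

Simon's strong maximum principle \cite{SimonMP} states that minimizing
boundaries of nested sets agree near any common point. Thus $F=E$ near $0$.
The mass bound and the monotonicity formula then show that $F$ is a cone, so
$F=E$. Passing to complements, we also get $F_j\cap E\to E$.
\end{proof}

\begin{remark}
Lawlor's vanishing calibrations \cite{Lawlor} give examples in higher
codimension. Let $\C$ be a regular minimal cone with $n\geq10$ whose link
satisfies $|\langle A,\nu\rangle|\leq n/7$ for all unit normals $\nu$.
Assume that normal coordinates $x=y+v$, $y\in\C$, are valid for
$s:=n|v|/|y|\leq4$. Let $\theta$ be the pullback of the volume form of the
link, and put
\[
 \alpha=d\bigl(n^{-1}|y|^n\cos(s/2)\bigr)\wedge\theta\quad\text{for }s<\pi,
 \qquad\alpha=0\quad\text{elsewhere}.
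\]
For $s<\pi$ the squared comass of $\alpha$ is at most
\[
 \frac{(\cos\frac s2+\frac s{2n}\sin\frac s2)^2+\frac14\sin^2\frac s2}
 {(1-s^2/49)^2}\leq\frac{1-s^2/19}{1-2s^2/49}.
\]
After smoothing near $s=\pi$, this gives $D(T)\geq c\int\ell^2d\|T\|$. So
$\C$ is minimizing and strictly stable. If $D(T_j)\to0$, every limit of
$T_j/r_j$ with $r_j\geq1$ is a cycle supported in $\C$. It has constant
integer multiplicity on each component of $\C\setminus\{0\}$. Since $T_j/r$
depends continuously on $r$ and equals $\C$ on any fixed annulus for large
$r$, these multiplicities are one. So $\C$ is strictly minimizing. An
example of codimension two is the cone over $\mathbb S^p(1/\sqrt3)^3$ with
$p\geq16$.
\end{remark}

\section{Proofs of the main theorems}

We begin with two results whose proofs are postponed to
Section~\ref{sec:loc}.

\begin{proposition}[Localization]\label{prop:loc}
For every $\eps\in(0,1)$ there is $K$ with the following property. Let $T$
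be a competitor with $D(T)\leq\cN(T)$. Then there are countably many
competitors $T_i$, disjoint Borel sets $V_i$, and $K$-bounded compact sets
$G_i\subset U$ containing $V_i\cup\spt(T_i-M)$, such that the numbers
$m_i=\nu_T(V_i)$ satisfy $m_i\leq\cN(T_i)$ and
\begin{gather*}
 \sum_iD(T_i)\leq D(T)+\eps\cN(T),\\
 \sum_im_i\geq(1-\eps)\cN(T),\qquad
 \sum_i(\cN(T_i)-m_i)\leq\eps\cN(T).
\end{gather*}
\end{proposition}

\begin{corollary}\label{cor:piece}
For every $\tau\in(0,\frac12]$ there is $K$ with the following property. If
$T\neq M$ and $D(T)\leq\tau\cN(T)$, there is a competitor $T'$, supported in
a $K$-bounded compact set that meets $\spt\nu_T$, such that
\[
 0<\cN(T')\leq2\cN(T),\qquad D(T')\leq2\tau\cN(T').
\]
\end{corollary}

\begin{proof}
Since $D\geq-C\cN$, the pieces with $m_i=0$ have total deficit at least
$-C\eps\cN(T)$. For $\eps$ small in terms of $\tau$ we obtain
\[
 \sum_{m_i>0}D(T_i)\leq(\tau+C\eps)\cN(T)\leq2\tau\sum_im_i.
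\]
Take $T'=T_i$ for an index with $m_i>0$ and $D(T_i)\leq2\tau m_i$.
\end{proof}

\begin{lemma}\label{lem:lim}
Let $(M_j,\rho_j)\to(M_\infty,\rho_\infty)$ be a convergent sequence
\eqref{eq:blow} or a constant sequence. Let $G\subset\{\rho_\infty>0\}$ be
compact and $0<\tau\leq\tau_0$. Let $T_j\neq M_j$ be competitors for $M_j$
supported in $G$, with $D(T_j)\leq\tau\cN(T_j)$. There is $C_*$,
independent of $G$ and $\tau$, such that the following hold.
\begin{enumerate}[(i)]
\item If $\cN(T_j)\to0$, then some $u\neq0$ satisfies
$Q_{M_\infty}(u)\leq C_*\tau\int_{M_\infty}|u|^2\rho_\infty^{-2}$.
\item If $M_\infty$ is a blow-up and satisfies \eqref{Qp} with constant $c$,
then $c\leq C_*\tau$.
\end{enumerate}
Moreover, every blow-up of a pair satisfying \eqref{Q} satisfies \eqref{Q}.
\end{lemma}

\subsection{The inequality near the singular set}

Let $\sigma$ be one of the functions $\rho$, $|x-p|$ with $p\in Z$, or
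$\rho/|x|$ when $M$ is a cone. In each case
$\sigma(y)\leq(K+1)^2\sigma(x)$ whenever $x$ and $y$ are $K$-close. In the
third case, rescalings about points with $\sigma(x_j)\to0$ again converge to
blow-ups, since we may assume $|x_j|=1$.

\begin{proposition}\label{prop:near}
Suppose that every blow-up along points with $\sigma(x_j)\to0$ satisfies
\eqref{Q}. Then there are $\delta,c_1>0$ such that $D(T)\geq c_1\cN(T)$
whenever $\sigma<\delta$ on $U\cap\spt(T-M)$.
\end{proposition}

\begin{proof}
Suppose not. For each $j$, choose $\delta_j>0$ as specified below, and a
competitor $T\neq M$ with $\sigma<\delta_j$ on $U\cap\spt(T-M)$ and
$D(T)\leq2^{-j-1}\cN(T)$. Apply Corollary~\ref{cor:piece} $j$ times, each
time to the piece just obtained. This gives competitors $T^{j,l}\neq M$ for
$l=j,j-1,\dots,1$, with
\[
 D(T^{j,l})\leq2^{-l}\cN(T^{j,l}),
\]
supported in $K_l$-bounded sets $G^{j,l}$. Here $K_l$ depends only on $l$.
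Some point of $G^{j,l}$ is $1$-close to a point of $G^{j,l+1}$, or of
$\spt(T-M)$ if $l=j$.

Pick $x_j\in G^{j,1}$. Then every point of $G^{j,l}$ is $K_l'$-close to
$x_j$, where $K_l'$ depends only on $l$. In particular, we can choose
$\delta_j$ in advance so that $\sigma(x_j)\leq1/j$.

Rescale about $x_j$ and pass to a blow-up $(M_\infty,\rho_\infty)$. It
satisfies \eqref{Qp} with some $c>0$. For fixed $l$, the rescaled sets
$G^{j,l}$ eventually lie in one compact subset of $\{\rho_\infty>0\}$.
Lemma~\ref{lem:lim}(ii) gives $c\leq C_*2^{-l}$ for all large $l$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:hardy}
Assume the conclusion of Proposition~\ref{prop:near}. Suppose either that
$M$ is compact, $\sigma=\rho$ and $\lambda_1(M)>0$, or that $M$ is a
strictly stable cone and $\sigma=\rho/|x|$. Then there is $c_2>0$ such that
$Q_M(u)\geq c_2\int_M|u|^2\rho^{-2}$ for all $u$.
\end{lemma}

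\begin{proof}
Let $b=1$ in the first case and $b=|x|^{-2}$ in the second. Choose Lipschitz
functions $\phi_1,\phi_2$ of $\sigma$ with $\phi_1^2+\phi_2^2=1$, such that
$\phi_1=1$ for $\sigma\leq\delta/4$ and $\phi_1=0$ for
$\sigma\geq\delta/2$. Then
\[
 Q_M(u)=Q_M(\phi_1u)+Q_M(\phi_2u)
 -\int_M(|\nabla\phi_1|^2+|\nabla\phi_2|^2)|u|^2.
\]
Inequality \eqref{eq:hardy} applies to $\phi_1u$. Where
$\sigma\geq\delta/4$, the functions $\rho^{-2}$, $|A_M|^2$ and
$|\nabla\phi_i|^2$ are at most $C_\delta b$. Hence
$Q_M(u)\geq2c_1\int|u|^2\rho^{-2}-C_\delta\int b|u|^2$. By hypothesis, the
last integral is bounded by a multiple of $Q_M(u)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:cone} and \ref{thm:local}}

\begin{proposition}\label{prop:cone}
Let $(\C,\rho)$ be a strictly stable and strictly minimizing cone. Suppose
that every blow-up along points with $\rho(x_j)/|x_j|\to0$ satisfies
\eqref{Q}. Then $\C$ satisfies \eqref{Q}.
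\end{proposition}

\begin{proof}
Take $\sigma=\rho/|x|$, and let $\delta,c_1,c_2$ be given by
Proposition~\ref{prop:near} and Lemma~\ref{lem:hardy}. Fix
$0<\tau\leq\min\{\tau_0,c_1\}$ with $C_*\tau<c_2$. Put $\eps=\tau/4$, and
let $K$ be given by Proposition~\ref{prop:loc}. By Lemma~\ref{lem:lim}(i),
there is $\eta>0$ such that $D(S)\geq\tau\cN(S)$ for every competitor $S$
with $\cN(S)\leq2\eta$ that is supported in
\[
 G=\{|x|\leq1,\ \rho\geq\delta(K+1)^{-2}\}.
\]

Let $T$ be a competitor. We may assume $D(T)\leq\cN(T)$. Apply
Proposition~\ref{prop:loc}, and set $r_i=\max_{G_i}|x|$ and
\[
 I_1=\{i:\cN(T_i)>2m_i\},\qquad I_2=\{i:m_i>\eta r_i^n\}.
\]
Then $\sum_{I_1}m_i\leq\eps\cN(T)$. If $I_2$ is nonempty, the number
$r=\sup_{I_2}r_i$ is finite and $\nu_T(\overline B_r)\geq\eta r^n$. By
Lemma~\ref{lem:strict},
\[
 \sum_{I_2}m_i\leq\nu_T(\overline B_r)\leq C_\eta D(T).
\]

Now let $i\notin I_1\cup I_2$. Either $G_i\subset\{\sigma<\delta\}$, or
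$G_i/r_i\subset G$ and $\cN(T_i)\leq2\eta r_i^n$. In both cases
$D(T_i)\geq\tau m_i$. All other pieces have nonnegative deficit, because
$\C$ is minimizing. Therefore
\[
 D(T)+\eps\cN(T)\geq\sum_iD(T_i)
 \geq\tau\bigl((1-2\eps)\cN(T)-C_\eta D(T)\bigr).
\]
This gives $(1+\tau C_\eta)D(T)\geq\frac\tau2\cN(T)$.
\end{proof}

\begin{proposition}\label{prop:models}
Let $\mathcal B$ be the family of all blow-ups of $M$, or of all blow-ups at
$p$. Suppose that its members are translates of cones. Then they all satisfy
\eqref{Q} if and only if all their model cones are strictly stable and
strictly minimizing.
\end{proposition}

\begin{proof}
If $\C_0\times\R^k$ satisfies \eqref{Q}, so does $\C_0$, by
Lemma~\ref{lem:prod}. Since $\rho\leq|x|$, \eqref{eq:hardy} gives strict
stability. Strict minimality follows from \eqref{Qp}, \eqref{eq:mass} and
Lemma~\ref{lem:comp}(iii).

Conversely, suppose that some member of $\mathcal B$ fails \eqref{Q}. Choose
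such a member $\C_0\times\R^k$ with $k$ as large as possible. Let $\Sigma$
be a blow-up of $\C_0$ along points with $|x_j|=1$ and $\rho(x_j)\to0$. We
may assume $x_j\to e$. The dilation invariance of $(\C_0,\rho)$ makes the
limit pair invariant under translation along $e$. Hence
$\Sigma\times\R^k$, which belongs to $\mathcal B$, splits off $\R^{k+1}$. By
the choice of $k$ it satisfies \eqref{Q}, and then so does $\Sigma$.
Proposition~\ref{prop:cone} shows that $\C_0$ satisfies \eqref{Q}. This
contradicts Lemma~\ref{lem:prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
A cone is, up to translation, one of its own blow-ups. By
Lemma~\ref{lem:lim}, statement (b) therefore holds if and only if all
blow-ups satisfy \eqref{Q}. Now apply Proposition~\ref{prop:models}. A
regular cone with $\rho=|x|$ is its only model cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
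Apply Proposition~\ref{prop:near} with $\sigma=|x-p|$. For a competitor
supported in $B_r(p)$, the constructions of Sections~\ref{sec:comp}
and~\ref{sec:loc} use $M$ only in a ball $B_{C_\eps r}(p)$. The proof of the
proposition uses finitely many of them for each $j$, and $\delta_j$ may be
as small as we please. So (A1) is needed only near $p$. The last assertion
follows from Proposition~\ref{prop:models}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (b) $\Rightarrow$ (a)]
By \eqref{Qp}, $M$ is the unique minimizer. Since $\rho$ is bounded on $M$,
\eqref{eq:hardy} gives $\lambda_1(M)>0$. The blow-ups satisfy \eqref{Q} by
Lemma~\ref{lem:lim}.
\end{proof}

\begin{proof}[Proof of (a) $\Rightarrow$ (b)]
Suppose that there are $T_j\neq M$ with $D(T_j)\leq\cN(T_j)/j$. Since
$\cN(T_j)\leq C(\M(M)+D(T_j))$, we have $D(T_j)\to0$. Any subsequential
limit of the $T_j$ is locally minimizing, has boundary $\partial M$, and has
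mass at most $\M(M)$. Its support is compact by the monotonicity formula, so
it equals $M$ by uniqueness. Thus $T_j\to M$ and $\M(T_j)\to\M(M)$. In
particular no mass escapes to infinity, and Lemma~\ref{lem:comp}(iii) gives
$\cN(T_j)\to0$.

Take $\sigma=\rho$, and let $\delta,c_1,c_2$ be given by
Proposition~\ref{prop:near} and Lemma~\ref{lem:hardy}. Fix $\tau>0$ with
$2\tau<\min\{\tau_0,c_1,c_2/C_*\}$. For large $j$,
Corollary~\ref{cor:piece} gives competitors $T_j'$, supported in $K$-bounded
sets $G_j$, with
\[
 0<\cN(T_j')\to0,\qquad D(T_j')\leq2\tau\cN(T_j').
\]
By the choice of $\tau$, the set $G_j$ is not contained in
$\{\rho<\delta\}$. If $\tau$ is small enough, it also meets $\spt M$, since
otherwise $D(T_j')=\M(T_j'-M)\geq c\,\cN(T_j')$. So all the $G_j$ lie in one
compact subset of $U$. Now Lemma~\ref{lem:lim}(i) contradicts
Lemma~\ref{lem:hardy}.
\end{proof}

The last assertion of Theorem~\ref{thm:main} is
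Proposition~\ref{prop:models}.

\section{The filling and comparison estimates}\label{sec:comp}

In this section we prove Lemma~\ref{lem:comp}. The first step explains the
bound $a<n-1$ in (A2).

\subsection*{A linear isoperimetric inequality}

\begin{lemma}\label{lem:iso}
Every compactly supported integral $n$-cycle $Y$ bounds an integral current
$B$ with $\int\rho^{-1}d\|B\|\leq C\M(Y)$. The support of $B$ lies in the
union of the balls $\overline B_{C\rho(x)}(x)$, $x\in\spt Y$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For each $s>0$ there is a $C$-Lipschitz map from
$E=\{\rho\leq s\}$ into the $(n-2)$-skeleton of a cubical grid that moves
points by at most $Cs$.

We use the projections of Federer and Fleming \cite{FF} on a grid of side
$\lambda$. Suppose that $h$ is a $\Lambda$-Lipschitz map from $E$ into the
$q$-skeleton that moves points by at most $C\lambda$, where $q\geq n-1$.
Initially $q=N$ and $h$ is the identity. If $s\leq\theta\lambda\leq\lambda$,
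then by (A2) the $\theta\lambda$-neighborhood of $h(E)$ meets each $q$-face
in a set of measure at most $C(\Lambda)\theta^{q-a}\lambda^q$. Since $q>a$,
we can fix $\theta=\theta(\Lambda)$ so that the middle half of each $q$-face
contains a point at distance at least $\theta\lambda$ from $h(E)$. Radial
projection from these points is $C(\theta)$-Lipschitz on $h(E)$, and maps it
into the $(q-1)$-skeleton. The finitely many values of $\theta$ do not
depend on $\lambda/s$. So we may take $\lambda=Cs$.

\emph{Step 2.} Let $g_k$ be the map of Step 1 for $s=L^k$, where $L$ is a
large constant. Then the segment from $x\in\{\rho\leq L^k\}$ to $g_k(x)$
lies in the domain of $g_{k+1}$. On $\{L^{k-1}\leq\rho\leq L^k\}$, let $t$
be the affine function of $\rho$ that increases from $0$ to $2$, and define
\[
 g(x)=\begin{cases}
 (1-t)g_k(x)+t\,g_{k+1}(g_k(x)),&t\leq1,\\
 g_{k+1}\bigl((2-t)g_k(x)+(t-1)x\bigr),&t\geq1.
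 \end{cases}
\]
Put $g(x)=x$ on $Z$. Then $g$ is $C$-Lipschitz on $\R^N$, and
$|g(x)-x|\leq C\rho(x)$.

Let $z\in B_1$. On each of the pieces above, $g(x)+\rho(x)z$ is a Lipschitz
function of $\rho(x)$ and of a point in an $(n-2)$-skeleton. So the image of
$g+\rho z$ is $\cH^n$-null, and $(g+\rho z)_\#Y=0$.

\emph{Step 3.} Put $H_z(t,x)=x+t(g(x)-x+\rho(x)z)$. Then
$B_z=-(H_z)_\#([0,1]\times Y)$ has boundary $Y$, and
\[
 \int\rho^{-1}d\|B_z\|\leq C\int\!\!\int_0^1
 \frac{\rho(x)}{\rho(H_z(t,x))}\,dt\,d\|Y\|(x).
\]
For $t\leq c$ the integrand is at most $2$. By (A2), and since $N-a>1$, the
mean of $1/\rho$ over any ball of radius $r$ is at most $C/r$. So for
$t\geq c$ the mean of the integrand over $z\in B_1$ is at most $C/t\leq C$.
Hence some $B_z$ has the required properties.
\end{proof}

\subsection*{Flattening toward the submanifold}

For $x\in\{\ell<3\kappa\}$ write $v=x-\pi(x)$ and
$A_v=\langle A_M,v\rangle$. Let $P$ be the orthogonal projection onto the
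tangent plane at $\pi(x)$. Then $|v|\leq d_M$, and
\begin{equation}\label{eq:dpi}
 D\pi=(I-A_v)^{-1}P,\qquad|A_v|\leq C\ell,\qquad
 |\operatorname{tr}A_v|\leq C\ell^2.
\end{equation}
The trace vanishes if $\pi(x)\in M$. If $\pi(x)$ lies on the extension
across $\partial M$, the mean curvature there is $O(d_M(x))$, which gives
the last bound.

Let $\chi:U\to[0,1]$ vanish on $\{\ell\geq2\kappa\}$ and satisfy
$|\nabla\chi|\leq C/\rho$. Define
\begin{equation}\label{eq:Phi}
 \Phi(x)=x-\chi(x)(x-\pi(x)),
\end{equation}
with $\Phi(x)=x$ on $Z\cup\{\ell\geq2\kappa\}$. The map $\Phi$ is
$C$-Lipschitz and fixes $M$. It moves $x$ by at most $\rho(x)/50$ along a
fiber of $\pi$, and $\ell\circ\Phi\leq3\ell$.

\begin{lemma}\label{lem:flat}
For every competitor $T$,
\[
 D(\Phi_\#T)\leq D(T)+Ce_T(\{\chi>0\}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dpi},
\[
 D\Phi=L_0+\chi A_vP-v\otimes\nabla\chi+O(\ell^2),\qquad
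 L_0=P+(1-\chi)(I-P).
\]
The Jacobian $J(L,\zeta)$ of a linear map $L$ on a unit simple $n$-vector
$\zeta$ is smooth near $(L_0,\xi)$, uniformly in $\chi$. We have
$J(L_0,\cdot)\leq1=J(L_0,\xi)$, so its derivative in $\zeta$ vanishes at
$(L_0,\xi)$. Its derivative in $L$ there is the trace over the tangent plane
of $M$. Since $v$ is normal, this trace takes the value
$\chi\operatorname{tr}A_v=O(\ell^2)$ on $\chi A_vP-v\otimes\nabla\chi$.
Taylor's theorem gives
\[
 J(D\Phi,\vec T)\leq1+C(\ell^2+|\vec T-\xi\circ\pi|^2).
\]
Away from $(L_0,\xi)$ this bound holds because $D\Phi$ is bounded. Only
derivatives of $\chi$ along $T$ are involved, and they exist
$\|T\|$-almost everywhere. The area formula completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
(i) Use \eqref{eq:Phi} with a function $\chi$ of $\ell$ that equals $1$ for
$\ell\leq\kappa$. Put
\[
 A=\Phi_\#T-M=\bigl[\pi_\#(T\res\{\ell<\kappa\})-M\bigr]
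 +\Phi_\#(T\res\{\ell\geq\kappa\}).
\]
Then $\M(A)\leq C\cN(T)$. The straight homotopy from $\Phi$ to the identity
sweeps out a current $B$ with $\partial B=T-\Phi_\#T$. Its tracks have
length at most $d_M$, and $w\leq C\ell/\rho$ along them. This gives both
bounds on $B$.

(ii) Since $w\leq1/\rho$, part (i) and Lemma~\ref{lem:iso} applied to $A$
give $\cW(T)\leq C\cN(T)$.

For the second inequality, let $B$ be any filling of $T-M$. An
$(n+1)$-current in an $n$-manifold vanishes, so
$\pi_\#(B\res\{\ell<s\})=0$. Taking boundaries in $U$, for almost every
$s\leq\kappa$ we get
\begin{equation}\label{eq:slice}
 P_s:=\pi_\#(T\res\{\ell<s\})-M=-\pi_\#\langle B,\ell,s\rangle.
\end{equation}
Since $\ell|\nabla\ell|\leq2w$, the slicing inequality gives
\begin{equation}\label{eq:Ps}
 \int_0^\kappa s\,\M(P_s)\,ds\leq C\cW(T).
\end{equation}

Let $\omega=(1-\ell^2/s_0^2)_+\,\pi^*\mathrm{vol}$, where $s_0\leq\kappa$ is
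a small constant and $\mathrm{vol}$ is the volume form of $M$. By
\eqref{eq:dpi}, $\det(I-A_v)=1+O(\ell^2)$. Hence
$\omega=\gamma\,\langle\xi\circ\pi,\cdot\rangle$ with
$0\leq\gamma\leq1-\ell^2$, and $\gamma=1$ on $M$. In $\{\ell<3\kappa\}$ we
have
\[
 1-\omega(\vec T)=1-\gamma+\tfrac\gamma2|\vec T-\xi\circ\pi|^2,
\]
and $\omega=0$ elsewhere. Therefore
\begin{align*}
 c\,e_T(U)&\leq\int(1-\omega(\vec T))\,d\|T\|=D(T)-(T-M)(\omega)\\
 &=D(T)-\frac2{s_0^2}\int_0^{s_0}s\,P_s(\mathrm{vol})\,ds
 \leq D(T)+C\cW(T).
\end{align*}
Finally, for $s\in(\kappa/2,\kappa)$ we have
$\M(P_\kappa)\leq\M(P_s)+Ce_T(U)$. Averaging in $s$ and using \eqref{eq:Ps},
we get $\cN(T)\leq Ce_T(U)+C\cW(T)$. This proves (ii).

(iii) Suppose $\cN(T_j)\to0$. In the decomposition of (i), $\M(A_j)\to0$.
The mass of $B_j$ in a ball is at most $C\int d_M\,d\|T_j\|$ over a larger
ball. This tends to zero by the Cauchy--Schwarz inequality, so $T_j\to M$.

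Now suppose $T_j\to M$ and $\|T_j\|\to\|M\|$. The function $\ell^2$ is
bounded, continuous off $Z$, and zero on $M$. Hence
$\int_G\ell^2d\|T_j\|\to0$. The second term of $\nu_{T_j}$ is uniformly
small near $Z\cap G$, because $\|M\|(Z)=0$. On a bounded open set we can
write $T_j-M=A_j+\partial B_j$ with $\M(A_j)+\M(B_j)\to0$
\cite[Section~31]{Simon}. Slicing as in \eqref{eq:slice} at a level
$s\in(\kappa/2,\kappa)$ shows that the second term tends to zero on compact
subsets of $U$.
\end{proof}

\section{The localization argument}\label{sec:loc}

\subsection*{Splitting a competitor}

Simply slicing a filling of $T-M$ would cost an amount linear in the height
of $T$, whereas the deficit is quadratic. We avoid this by flattening $T$
near the cuts before slicing.

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
By Lemmas~\ref{lem:comp} and~\ref{lem:iso}, and since $D(T)\leq\cN(T)$,
there is a filling $B$ of $T-M$ for which the measure
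\[
 \mu=\nu_T+e_T+w\|B\|
\]
satisfies $\mu(U)\leq C\cN(T)$.

\emph{Step 1: choice of the cuts.} Let $L$ be large, and choose $t\in[0,L)$
uniformly at random. For $k\in\mathbb Z$, intersect the layer
\[
 \{e^{t+kL}<\rho<e^{t+(k+1)L}\}
\]
with the open cubes of a randomly translated grid of side $e^{t+(k+2)L}$.
This gives disjoint open cells $O_i$. Their closures $G_i$ are $K$-bounded,
with $K=\sqrt Ne^{2L}$. On $U$ put
\[
 f=\rho^{-1}\dist\Bigl(\cdot\,,\R^N\setminus\bigcup_iO_i\Bigr),\qquad
 X=\{f<\tfrac23\}.
\]
On the ball $B_{2\rho(x)/3}(x)$, the oscillation of $\log\rho$ is at most
$\log5$. The diameter of this ball is at most $2e^{-L}$ times the side of
the grid in the layer of $x$. So a given point lies in $X$ with probability
at most $C/L$. We fix a choice for which
\begin{equation}\label{eq:X}
 \mu(X)\leq\frac CL\cN(T).
\end{equation}
Where $f\leq1$ we have $|\nabla f|\leq2/\rho$. Moving such a point $x$ by at
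most $\rho(x)/50$ changes $f$ by less than $0.05$.

\emph{Step 2: flattening.} Use \eqref{eq:Phi} with
$\chi=\chi_1(f)\chi_2(\ell)$. Here $\chi_1=1$ for $f\leq0.3$, $\chi_1=0$ for
$f\geq0.4$, and $\chi_2=1$ for $\ell\leq\kappa$. Put $\widetilde T=\Phi_\#T$
and $\widetilde B=\Phi_\#B$. Then $\partial\widetilde B=\widetilde T-M$, and
$\widetilde T=T$ in $\{f>0.45\}$. Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:Dt}
 D(\widetilde T)\leq D(T)+C\mu(X).
\end{equation}

On the part of $\{\ell<\kappa\}$ that is mapped into $\{f<0.25\}$, we have
$\Phi=\pi$. This part contributes nothing to $\widetilde B$. It contributes
$\pi_\#(T\res\{\ell<\kappa\})$ to $\widetilde T$. On the remaining part
$\ell\geq\kappa$, so $\rho^{-1}\leq w/\kappa$. Consequently,
\begin{equation}\label{eq:wall}
 \|\widetilde T-M\|(\{f<0.25\})
 +\int_{\{f<0.25\}}\rho^{-1}d\|\widetilde B\|\leq C\mu(X).
\end{equation}
Next, $\Phi$ preserves the fibers of $\pi$ and $\ell\circ\Phi\leq3\ell$. The
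sets $\{\ell\circ\Phi<\kappa\}$ and $\{\ell<\kappa\}$ differ only within
$\{\kappa/3\leq\ell\leq2\kappa\}$. Hence
\begin{equation}\label{eq:nut}
 \nu_{\widetilde T}(\{f<\tfrac12\})\leq C\mu(X).
\end{equation}

\emph{Step 3: slicing.} For $s\in(0.1,0.15)$, put
$\Omega_i=O_i\cap\{f>s\}$ and
\[
 T_i=M+\partial(\widetilde B\res\Omega_i)
 =\widetilde T\res\Omega_i+M\res(\R^N\setminus\Omega_i)+S_i.
\]
Here $S_i$ is, up to sign, the part in $O_i$ of the slice
$\langle\widetilde B,f,s\rangle$. By \eqref{eq:wall} we can choose $s$ so
that the $T_i$ are competitors and $\sum_i\M(S_i)\leq C\mu(X)$. Then
\begin{align*}
 \sum_iD(T_i)&\leq(\|\widetilde T\|-\|M\|)(\{f>s\})+\sum_i\M(S_i)\\
 &\leq D(\widetilde T)+\|\widetilde T-M\|(\{f\leq s\})+C\mu(X)
 \leq D(T)+C\mu(X),
\end{align*}
by \eqref{eq:Dt} and \eqref{eq:wall}.

Let $V_i=O_i\cap\{f\geq\frac12\}$. Then $\sum_im_i\geq\cN(T)-\mu(X)$. The
measure $\nu_{T_i}$ is concentrated in $O_i$, and we estimate it in three
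regions.
\begin{itemize}
\item On $V_i$ it equals $\nu_T$. So $m_i\leq\cN(T_i)$.
\item On $O_i\cap\{0.2<f<\frac12\}$ it equals $\nu_{\widetilde T}$.
\item On $O_i\cap\{f\leq0.2\}$ its mass is at most
$C\|T_i-M\|(\{f<0.25\})$.
\end{itemize}
By \eqref{eq:wall}, \eqref{eq:nut} and the bound on the slices,
$\sum_i(\cN(T_i)-m_i)\leq C\mu(X)$. In view of \eqref{eq:X}, it remains to
take $L=C/\eps$.
\end{proof}

\subsection*{Passing to the limit}

We use the following consequence of the interior and boundary regularity
theorems of Allard \cite{All1,All2}; see also \cite{DS,IM}.

\begin{lemma}\label{lem:allard}
Let $\Sigma_j\to\Sigma$ be smoothly converging compact oriented embedded
$n$-submanifolds with boundary. Let $S_j$ be integral currents with
$\partial S_j=\partial\Sigma_j$, such that
$\M(S_j)\leq\M(S_j+\partial X)+\Lambda\M(X)$ for a fixed $\Lambda$ and all
integral $X$. Suppose that $S_j\to\Sigma$ and $\M(S_j)\to\M(\Sigma)$. Then,
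for large $j$, $S_j$ is the graph of a normal field $u_j$ on $\Sigma_j$ that
vanishes on $\partial\Sigma_j$, and $\|u_j\|_{C^1}\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lim}]
(i) Choose compact smooth domains $\Sigma_j\subset M_j$ that contain
$M_j\cap G$ and converge smoothly to a domain
$\Sigma\subset M_\infty\cap\{\rho_\infty>0\}$. Let
$G'\subset\{\rho_\infty>0\}$ be a compact neighborhood of $G\cup\Sigma$.
Extending the volume forms to smooth forms of comass one, we find
$\Lambda_0$ such that
\begin{equation}\label{eq:L0}
 \M(\Sigma_j)\leq\M(\Sigma_j+\partial X)+\Lambda_0\M(X)
 \qquad\text{for all }X\text{ and }j.
\end{equation}
Put $S_j=\Sigma_j+T_j-M_j$, so that $\M(S_j)=\M(\Sigma_j)+D(T_j)$. By
Lemma~\ref{lem:comp}(i) and the isoperimetric inequality,
$S_j=\Sigma_j+\partial Y_j$ with $\M(Y_j)\to0$.

Fix a large $\Lambda\geq\Lambda_0+1$, and let $X_j$ minimize
$\M(S_j+\partial X)+\Lambda\M(X)$. A minimizer exists, because projection
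onto a large ball increases neither term. Put $S_j'=S_j+\partial X_j$. Then
\begin{equation}\label{eq:ek}
 \M(S_j')-\M(\Sigma_j)+\Lambda\M(X_j)\leq D(T_j)\to0.
\end{equation}
With \eqref{eq:L0}, this gives $\M(X_j)\to0$ and $\M(S_j')\to\M(\Sigma)$. By
Lemma~\ref{lem:allard}, $S_j'$ is the graph of a normal field $u_j$ with
zero boundary values and $\|u_j\|_{C^1}\to0$.

The current $X_j$ is mass minimizing and its mass tends to zero. So the
monotonicity formula gives $\spt X_j\subset G'$ for large $j$. Combining
$X_j$ with the straight filling between $\Sigma_j$ and $S_j'$, and using
\eqref{eq:tau0}, we get
\[
 D(T_j)\leq C\tau\cW(T_j)\leq
 C\tau\Bigl(\int_{\Sigma_j}\frac{|u_j|^2}{\rho_j^2}
 +\M(X_j)\sup_{G'}\rho_j^{-1}\Bigr).
\]
If $\Lambda$ was chosen large in terms of $G'$, then \eqref{eq:ek} yields
\[
 \M(S_j')-\M(\Sigma_j)+\M(X_j)
 \leq C\tau\int_{\Sigma_j}\frac{|u_j|^2}{\rho_j^2}.
\]
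Here $u_j\neq0$, since otherwise $X_j=0$ and $T_j=M_j$. Expanding the area
of the graph, we obtain
\[
 Q_{M_j}(u_j)\leq C\tau\int_{\Sigma_j}\frac{|u_j|^2}{\rho_j^2}
 +o(1)\|u_j\|_{H^1}^2.
\]
The fields $u_j/\|u_j\|_{L^2}$ are therefore bounded in $H^1$. A subsequence
converges, strongly in $L^2$, to a nonzero $u\in H^1_0(\Sigma)$ with
$Q_{M_\infty}(u)\leq C\tau\int|u|^2\rho_\infty^{-2}$. Smooth approximation
proves (i).

\smallskip
For the remaining assertions we transfer competitors between $M_j$ and
$M_\infty$. Choose diffeomorphisms $\Psi_j$ of $\R^N$ that tend to the
identity in $C^1$ and map $M_j$ to $M_\infty$ near the union of the balls
$\overline B_{\rho_\infty(x)/2}(x)$, $x\in G$. For a competitor $T$ for
$M_j$ supported in $G$, put $\widehat T=M_\infty+(\Psi_j)_\#(T-M_j)$. Since
$\|T\|(G)=\|M_j\|(G)+D(T)$,
\begin{equation}\label{eq:tr1}
 |D(\widehat T)-D(T)|\leq o(1)\,(1+|D(T)|).
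\end{equation}
Near the supports in Lemma~\ref{lem:comp}(i), the weights $w$ of the two
pairs correspond under $\Psi_j$ up to a bounded factor. Transfer that
decomposition by $\Psi_j$ or by $\Psi_j^{-1}$, and fill the cycle $A$ by
Lemma~\ref{lem:iso}. For large $j$ this gives
\begin{equation}\label{eq:tr2}
 \cW(T)\leq C\cN(\widehat T),\qquad\cW(\widehat T)\leq C\cN(T),
\end{equation}
with $C$ independent of $G$.

(ii) If $\cN(T_j)\to0$ along a subsequence, use (i) and \eqref{eq:hardy}.
Otherwise $\cN(T_j)$ is bounded away from zero. Since
$|D(T_j)|\leq C\cN(T_j)$, \eqref{eq:tr1} gives
$D(\widehat T_j)\leq2\tau\cN(T_j)$ for large $j$. By \eqref{eq:tau0} and
\eqref{eq:tr2}, $\cN(T_j)\leq C\cN(\widehat T_j)$. Hence $c\leq C\tau$.

Finally, suppose that $M$ satisfies \eqref{Q}. Then all its rescalings $M_j$
satisfy \eqref{Qp} with one constant $c$. Let $S$ be a competitor for
$M_\infty$ supported in a compact subset of $\{\rho_\infty>0\}$. Write
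$S=\widehat T_j$, with $T_j$ a competitor for $M_j$. By \eqref{eq:tr1} and
\eqref{eq:tr2},
\[
 \cW(S)\leq C\cN(T_j)\leq\frac CcD(T_j)\longrightarrow\frac CcD(S).
\]
So \eqref{Qp} holds for all such $S$, with a constant independent of the
support. By Corollary~\ref{cor:piece}, it then holds for every competitor,
with a smaller constant.
\end{proof}

This completes the proofs of Theorems~\ref{thm:cone}, \ref{thm:local}
and~\ref{thm:main}.

{\small
\begin{thebibliography}{CFKS87}

\bibitem[All72]{All1} W.~K. Allard. On the first variation of a varifold.
\emph{Ann. of Math.} 95 (1972).

\bibitem[All75]{All2} W.~K. Allard. On the first variation of a varifold:
boundary behavior. \emph{Ann. of Math.} 101 (1975).

\bibitem[CHS84]{CHS} L.~Caffarelli, R.~Hardt, and L.~Simon. Minimal surfaces
with isolated singularities. \emph{Manuscripta Math.} 48 (1984).

\bibitem[CN13]{CN} J.~Cheeger and A.~Naber. Quantitative stratification and
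the regularity of harmonic maps and minimal currents. \emph{Comm. Pure Appl.
Math.} 66 (2013).

\bibitem[CL12]{CL} M.~Cicalese and G.~P. Leonardi. A selection principle for
the sharp quantitative isoperimetric inequality. \emph{Arch. Ration. Mech.
Anal.} 206 (2012).

\bibitem[Cui26]{Cui} H.~Cui. Laplacian algebras and subcalibrations for
minimal hypercones. arXiv:2609.17217.

\bibitem[CFKS87]{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon.
\emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem[DPM14]{DPM} G.~De Philippis and F.~Maggi. Sharp stability
inequalities for the Plateau problem. \emph{J. Differential Geom.} 96 (2014).

\bibitem[DS02]{DS} F.~Duzaar and K.~Steffen. Optimal interior and boundary
regularity for almost minimizers to elliptic variational integrals.
\emph{J. Reine Angew. Math.} 546 (2002).

\bibitem[FF60]{FF} H.~Federer and W.~H. Fleming. Normal and integral
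currents. \emph{Ann. of Math.} 72 (1960).

\bibitem[FHLS20]{FHLS} J.~Fischer, S.~Hensel, T.~Laux, and T.~Simon. The
local structure of the energy landscape in multiphase mean curvature flow:
weak-strong uniqueness and stability of evolutions. arXiv preprint, 2020.

\bibitem[HS85]{HS} R.~Hardt and L.~Simon. Area minimizing hypersurfaces with
isolated singularities. \emph{J. Reine Angew. Math.} 362 (1985).

\bibitem[IM18]{IM} D.~Inauen and A.~Marchese. Quantitative minimality of
strictly stable extremal submanifolds in a flat neighbourhood.
\emph{J. Funct. Anal.} 275 (2018).

\bibitem[JS15]{JS} R.~L. Jerrard and D.~Smets. On the motion of a curve by
its binormal curvature. \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem[Kin71]{King} J.~R. King. The currents defined by analytic
varieties. \emph{Acta Math.} 127 (1971).

\bibitem[Law91]{Lawlor} G.~R. Lawlor. A sufficient criterion for a cone to
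be area-minimizing. \emph{Mem. Amer. Math. Soc.} 91 (1991), no.~446.

\bibitem[LS14]{LS} M.~Lindner and M.~Seidel. An affirmative answer to a core
issue on limit operators. \emph{J. Funct. Anal.} 267 (2014).

\bibitem[Liu19]{Liu} Z.~Liu. Stability inequalities for Lawson cones.
\emph{Ann. Global Anal. Geom.} 56 (2019).

\bibitem[MSN26]{MSN} K.~Marshall-Stevens and G.~Niu. Isoperimetry of
singular CMC hypersurfaces. arXiv:2610.13423.

\bibitem[Niu26a]{Niu1} G.~Niu. Strict stability and strict minimality of
regular area-minimizing hypercones: a quantitative characterization.
arXiv:2608.27398.

\bibitem[Niu26b]{Niu2} G.~Niu. A quantitative inequality for general
area-minimizing hypercones. arXiv:2609.24958.

\bibitem[Sim83]{Simon} L.~Simon. \emph{Lectures on Geometric Measure
Theory}. Australian National University, 1983.

\bibitem[Sim87]{SimonMP} L.~Simon. A strict maximum principle for area
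minimizing hypersurfaces. \emph{J. Differential Geom.} 26 (1987).

\bibitem[Sma00]{Smale} N.~Smale. A construction of homologically area
minimizing hypersurfaces with higher dimensional singular sets.
\emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem[Wan24]{Wang} Z.~Wang. Mean convex smoothing of mean convex cones.
\emph{Geom. Funct. Anal.} 34 (2024).

\bibitem[Whi94]{White} B.~White. A strong minimax property of nondegenerate
minimal submanifolds. \emph{J. Reine Angew. Math.} 457 (1994).

\end{thebibliography}
}

\end{document}
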